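\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\wt}{\widetilde}

\title{\normalsize\bf ON AN ELEMENTARY CONSTRUCTION OF $J$-CONSERVATIVE\\
REALIZATIONS IN SEVERAL VARIABLES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1cm}

\begin{abstract}
\noindent We give a short, self-contained proof of a theorem of
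D.~S.~Kalyuzhniy-Verbovetzky: every operator-valued holomorphic germ
at the origin of $\mathbb{C}^N$ with zero constant term is the
transfer function of a multiparametric $J$-conservative scattering
system. The accompanying dilation theorem is also proved in full. The
dilation is written down explicitly, using one reflection in a Krein
space and two shifts. Neither Agler decompositions nor extensions of
$J$-isometric operators are needed.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}\label{sec:intr}

In one variable, holomorphy near the origin is all that is required of
an operator-valued function for it to be the transfer function of a
linear system; this goes back to D.~Z.~Arov \cite{Ar}. By a theorem of
T.~Ya.~Azizov (see \cite{AI}), the system can be chosen conservative,
provided that the energy of its states is measured in an indefinite
metric. Related one-variable realizations are treated in
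\cite{DLS,ACS}. D.~S.~Kalyuzhniy-Verbovetzky \cite{KV} extended
Azizov's theorem to the multiparametric systems of \cite{K1}. He
showed that each such system has a $J$-conservative dilation, and
applied this to a realization supplied by his earlier work.

The dilation is the hard part of \cite{KV}. Agler's representation
theorem \cite{Ag} is applied twice there, to obtain an indefinite
kernel decomposition. This decomposition defines a $J$-isometry on a
subspace. An auxiliary space is shown to be a Krein space by a
criterion from \cite{AI}, and the isometry is extended to a
$J$-unitary operator by another theorem of \cite{AI}. The argument
also draws on the conservative dilation theorem of \cite{K2}, a
subject developed further in \cite{BK}. We know of no other proof of
the results of \cite{KV} for $N>1$.

We keep the plan of Azizov and of \cite{KV}, namely to realize first
and dilate afterwards, but replace all the steps just listed by a
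formula. For any bounded operator $T$, the map $h\mapsto(h,Th,Th)$ is
isometric for the signature $(+,+,-)$, because the last two entries
cancel. The reflection in its range is therefore $J$-unitary, and it
has $2T$ as a block. We take for $T$ a multiple of the row of system
operators, multiply by a diagonal matrix of variables, and attach two
shifts. This is the whole dilation. We also prove the ordinary
realization theorem and the invariance of transfer functions under
dilation, so that no result from the literature cited here is used in
the proofs.

The individual devices are classical. To embed an operator as a corner
of a unitary one and then attach shifts is the method of P.~R.~Halmos
\cite{Ha} and J.~J.~Sch\"affer \cite{Sch}. It was carried over to
indefinite metrics by Ch.~Davis \cite{Da}, using the operator
$|I-T^*T|^{1/2}$ and the sign of $I-T^*T$. In their place we use the
usual (Householder) formula for a reflection, so that even for $N=1$
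the spectral theorem is not needed. Products of a constant $J$-unitary
operator and a diagonal matrix of variables already occur in
\cite{KV}, and it is standard to write an average of operators as a
compression of their orthogonal sum. The contribution of this paper is
the explicit combination of these devices in Lemma~\ref{lem:corner}.

Section~\ref{sec:prelim} fixes the one-parametric terminology.
Section~\ref{sec:mult} gives its multiparametric version and states
the two theorems of \cite{KV}, which are proved in
Section~\ref{sec:proofs}.

\section{Preliminaries on one-parametric systems and their
dilations}\label{sec:prelim}

All spaces are separable complex Hilbert spaces, and $L(\cU,\cY)$ is
the space of bounded linear operators from $\cU$ to $\cY$. Adjoints,
orthogonal sums and orthogonal complements always refer to the Hilbert
inner product. A \emph{canonical symmetry} is an operator $J$ with
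$J=J^*=J^{-1}$; it defines the Krein space metric
$\langle J\,\cdot,\cdot\rangle$. Given canonical symmetries $J_1$ and
$J_2$, a bounded operator $G$ is \emph{$(J_1,J_2)$-unitary} if
\[
G^*J_2G=J_1,\qquad GJ_1G^*=J_2.
\]
When $J_1=J_2=J$ we say \emph{$J$-unitary}. These identities are
preserved by products and by orthogonal sums, with the corresponding
symmetries.

A \emph{one-parametric system} with state space $\cX$, input space
$\cU$ and output space $\cY$ is specified by a bounded \emph{system
operator}
\[
G=\begin{pmatrix}A&B\\ C&D\end{pmatrix}:\cX\oplus\cU\to\cX\oplus\cY.
\]
It is a \emph{$J$-conservative scattering system}, for a canonical
symmetry $J$ on $\cX$, if $G$ is
$(J\oplus I_\cU,J\oplus I_\cY)$-unitary.

A second system, with the same $\cU$ and $\cY$ and with system operator
$\wt G$, is a \emph{dilation} of the first if its state space has a
decomposition $\wt\cX=\cD\oplus\cX\oplus\cD_*$ in which
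\begin{equation}\label{eq:blocks}
\wt A=\begin{pmatrix}*&*&*\\ 0&A&*\\ 0&0&*\end{pmatrix},\quad
\wt B=\begin{pmatrix}*\\ B\\ 0\end{pmatrix},\quad
\wt C=\begin{pmatrix}0&C&*\end{pmatrix},\quad \wt D=D.
\end{equation}
The zeros express the conditions $\wt A\cD\subset\cD$,
$\wt C\cD=\{0\}$, $\wt A^*\cD_*\subset\cD_*$ and $\wt B^*\cD_*=\{0\}$,
so this is the definition used in \cite{KV}. If we group $\cX$ with
$\cU$ in the domain and with $\cY$ in the target, \eqref{eq:blocks}
becomes the single condition
\begin{equation}\label{eq:triang}
\wt G=\begin{pmatrix}*&*&*\\ 0&G&*\\ 0&0&*\end{pmatrix}:
\cD\oplus(\cX\oplus\cU)\oplus\cD_*\to
\cD\oplus(\cX\oplus\cY)\oplus\cD_*.
\end{equation}
Multiplying the matrices in \eqref{eq:blocks} gives
\begin{equation}\label{eq:moments}
\wt C\wt A^n\wt B=CA^nB\qquad(n\ge0).
\end{equation}

\section{Multiparametric $J$-conservative systems}\label{sec:mult}

For $z\in\mathbb{C}^N$ and a tuple $\bA=(A_1,\ldots,A_N)$ of operators,
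write $z\bA=\sum_kz_kA_k$. Let $e_1,\ldots,e_N$ be the standard basis
of $\mathbb{Z}^N$, let $|t|=t_1+\cdots+t_N$, and let $\mathbb{T}^N$ and
$\mathbb{D}^N$ be the unit torus and the open unit polydisk. A
\emph{multiparametric system}
$\alpha=(N;\bA,\bB,\bC,\bD;\cX,\cU,\cY)$, in the sense of \cite{K1},
is the recursion
\[
\begin{pmatrix}x(t)\\ y(t)\end{pmatrix}
=\sum_{k=1}^NG_k\begin{pmatrix}x(t-e_k)\\ u(t-e_k)\end{pmatrix}
\qquad(t\in\mathbb{Z}^N,\ |t|>0)
\]
with system operators
\[
G_k=\begin{pmatrix}A_k&B_k\\ C_k&D_k\end{pmatrix}
\in L(\cX\oplus\cU,\cX\oplus\cY)\qquad(k=1,\ldots,N).
\]
Its \emph{transfer function} is defined for small $z$ by
\begin{equation}\label{eq:tf}
\theta_\alpha(z)=z\bD+z\bC(I-z\bA)^{-1}z\bB
=z\bD+\sum_{n\ge0}z\bC\,(z\bA)^n\,z\bB.
\end{equation}
Let $\alpha_z$ be the one-parametric system with system operator
$z\bG$.

\begin{defn}[\cite{K2,KV}]
The system $\alpha$ is a \emph{$J$-conservative scattering system},
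for a canonical symmetry $J$ on $\cX$, if $\alpha_\zeta$ is one for
every $\zeta\in\mathbb{T}^N$. A multiparametric system $\wt\alpha$
with state space $\wt\cX\supset\cX$ is a \emph{dilation} of $\alpha$
if $\wt\alpha_z$ is a dilation of $\alpha_z$ for every
$z\in\mathbb{C}^N$.
\end{defn}

The main results of \cite{KV} are the following.

\begin{thm}\label{thm:dil}
For every multiparametric system $\alpha$ there are a dilation
$\wt\alpha$ of $\alpha$ and a canonical symmetry $J$ on its state
space such that $\wt\alpha$ is a $J$-conservative scattering system.
\end{thm}

\begin{thm}\label{thm:real}
Let $\theta$ be an $L(\cU,\cY)$-valued function, holomorphic near the
origin of $\mathbb{C}^N$, with $\theta(0)=0$. Then there are a
multiparametric system $\wt\alpha$ and a canonical symmetry $J$ on its
state space such that $\wt\alpha$ is a $J$-conservative scattering
system and $\theta_{\wt\alpha}=\theta$ near the origin.
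\end{thm}

\section{Proofs of the main theorems}\label{sec:proofs}

We first show that every homogeneous linear pencil is a corner of one
that is $J$-unitary on the torus.

\begin{lem}\label{lem:corner}
Let $G_1,\ldots,G_N\in L(\cH,\cH')$. There are spaces $\cK,\cK'$ with
canonical symmetries $J_\cK,J_{\cK'}$, and bounded operators
$W_1,\ldots,W_N$, such that
\begin{equation}\label{eq:corner}
z\bW=\begin{pmatrix}z\bG&*\\ {*}&*\end{pmatrix}:
\cH\oplus\cK\to\cH'\oplus\cK'\qquad(z\in\mathbb{C}^N),
\end{equation}
and $\zeta\bW$ is $(I_\cH\oplus J_\cK,I_{\cH'}\oplus J_{\cK'})$-unitary
for every $\zeta\in\mathbb{T}^N$.
\end{lem}

\begin{proof}
Equip $\cM=\cH^N\oplus\cH'\oplus\cH'$ with the canonical symmetry
$S=I\oplus I\oplus(-I)$, and put
\[
T=\frac{\sqrt N}{2}\begin{pmatrix}G_1&\cdots&G_N\end{pmatrix}:
\cH^N\to\cH',\qquad
V=\begin{pmatrix}I\\ T\\ T\end{pmatrix}:\cH^N\to\cM.
\]
Then $V^*SV=I+T^*T-T^*T=I$. Hence the selfadjoint operator
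$R=2VV^*-S$ satisfies
\[
RSR=4V(V^*SV)V^*-4VV^*+S=S,
\]
that is, $R$ is $S$-unitary. (The reflection mentioned in
Section~\ref{sec:intr} is $RS$.) Define $\bW$ by
\begin{equation}\label{eq:W}
z\bW=R\,\bigl(z_1I_\cH\oplus\cdots\oplus z_NI_\cH\oplus
z_1I_{\cH'}\oplus z_1I_{\cH'}\bigr).
\end{equation}
For $z\in\mathbb{T}^N$ the diagonal factor is unitary and commutes
with $S$, so $z\bW$ is $S$-unitary.

Embed $\cH$ and $\cH'$ isometrically in $\cM$ by
\[
\iota h=\bigl(N^{-1/2}(h,\ldots,h),\,0,\,0\bigr),\qquad
\iota'h'=(0,\,h',\,0).
\]
The $(2,1)$ block of $R$ is $2T$, and therefore
\begin{equation}\label{eq:compress}
(\iota')^*(z\bW)\iota h=2N^{-1/2}\,T(z_1h,\ldots,z_Nh)=(z\bG)h.
\end{equation}
Let $\cK=\cM\ominus\iota\cH$ and $\cK'=\cM\ominus\iota'\cH'$. We
identify $\cM$ with $\cH\oplus\cK$ as the domain of $z\bW$, and with
$\cH'\oplus\cK'$ as its target. Then \eqref{eq:compress} is
\eqref{eq:corner}. Finally, $S$ is a selfadjoint involution that is
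the identity on $\iota\cH$ and on $\iota'\cH'$. In the two
decompositions it thus takes the forms $I_\cH\oplus J_\cK$ and
$I_{\cH'}\oplus J_{\cK'}$, where $J_\cK=S|\cK$ and $J_{\cK'}=S|\cK'$
are canonical symmetries.
\end{proof}

The next statement is the ordinary realization theorem, which
\cite{KV} quotes from earlier work of its author. The proof is the
familiar backward shift construction, based on a solution of Gleason's
problem (compare \cite{BBF}); no novelty is claimed for it.

\begin{lem}\label{lem:real}
If $\theta$ is as in Theorem~\ref{thm:real}, then
$\theta=\theta_\alpha$ near the origin for some multiparametric system
$\alpha$.
\end{lem}

\begin{proof}
Write $\theta(z)=\sum_{t\in\mathbb{Z}_+^N}z^t\theta_t$. By the Cauchy
estimates, $\sum_tr^{2|t|}\|\theta_t\|^2<\infty$ for some $r>0$. Let
$\cX$ be the separable Hilbert space of power series
$f(z)=\sum_tz^tf_t$, with $f_t\in\cY$, such that
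\[
\|f\|^2=\sum_tr^{2|t|}\|f_t\|^2<\infty.
\]
The operator $\Theta:\cU\to\cX$ given by $\Theta u=\theta(\cdot)u$ is
bounded. By the Cauchy--Schwarz inequality, each $f\in\cX$ converges
absolutely at every $z\in r\mathbb{D}^N$, and the evaluation
$E_zf=f(z)$ is bounded.

Let $Q_k$ be the set of $t\in\mathbb{Z}_+^N$ with
$t_1=\cdots=t_{k-1}=0$ and $t_k>0$. Define
\[
(A_kf)(z)=\sum_{t\in Q_k}z^{t-e_k}f_t,
\]
so that $\|A_k\|\le1/r$. The sets $Q_k$ partition
$\mathbb{Z}_+^N\setminus\{0\}$, whence
$\sum_kz_k(A_kf)(z)=f(z)-f(0)$. For small $z$ this gives
\[
E_z(z\bA)=E_z-E_0,\qquad\text{and so}\qquad E_0(I-z\bA)^{-1}=E_z.
\]
Put $B_k=A_k\Theta$, $C_k=E_0A_k$ and $D_k=E_0A_k\Theta$. For small
$z$ the resulting system satisfies
\begin{align*}
\theta_\alpha(z)
&=E_0\bigl[I+z\bA(I-z\bA)^{-1}\bigr](z\bA)\Theta
=E_0(I-z\bA)^{-1}(z\bA)\Theta\\
&=E_z(z\bA)\Theta=(E_z-E_0)\Theta=\theta(z).\qedhere
\end{align*}
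\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dil}]
Apply Lemma~\ref{lem:corner} to the system operators of $\alpha$, with
$\cH=\cX\oplus\cU$ and $\cH'=\cX\oplus\cY$. Put
\[
\cD=\cK'\oplus\cK'\oplus\cdots,\qquad
\cD_*=\cK\oplus\cK\oplus\cdots,\qquad
\wt\cX=\cD\oplus\cX\oplus\cD_*.
\]
Let $J$ be the canonical symmetry on $\wt\cX$ that acts as $J_{\cK'}$
on each copy of $\cK'$, as the identity on $\cX$, and as $J_\cK$ on
each copy of $\cK$. For $v=(v_1,v_2,\ldots)\in\cD$, $h\in\cH$ and
$w=(w_1,w_2,\ldots)\in\cD_*$, set
\begin{equation}\label{eq:dil}
\begin{gathered}
(z\wt\bG)(v,h,w)=\bigl((v_0,z_1v_1,z_1v_2,\ldots),\ h',\
(z_1w_2,z_1w_3,\ldots)\bigr),\\
\text{where}\quad(h',v_0)=(z\bW)(h,w_1)\in\cH'\oplus\cK'.
\end{gathered}
\end{equation}
This expression is linear in $z$. It therefore defines bounded
operators
\[
\wt G_k:\cD\oplus\cH\oplus\cD_*\to\cD\oplus\cH'\oplus\cD_*,
\]
which are the system operators of a system $\wt\alpha$ with state
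space $\wt\cX$.

Group the coordinates of the domain as $v$, $(h,w_1)$,
$(w_2,w_3,\ldots)$. In the target, group the first coordinate of $\cD$
with $\cH'$. Each coordinate keeps its symmetry, and $z\wt\bG$ becomes
\[
z_1I_\cD\oplus z\bW\oplus z_1I_{\cD_*}.
\]
For $z\in\mathbb{T}^N$ all three summands are unitary with respect to
their symmetries, the middle one by Lemma~\ref{lem:corner}. Thus
$\wt\alpha$ is a $J$-conservative scattering system.

In \eqref{eq:dil}, the $\cD_*$-component of the image depends only on
$w$. The $\cH'$-component does not depend on $v$, and by
\eqref{eq:corner} it equals $(z\bG)h$ when $w=0$. So for every
$z\in\mathbb{C}^N$ the operator $z\wt\bG$ has the form
\eqref{eq:triang} with central block $z\bG$. Hence $\wt\alpha$ is a
dilation of $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Take $\alpha$ from Lemma~\ref{lem:real}, and its $J$-conservative
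dilation $\wt\alpha$ from Theorem~\ref{thm:dil}. We have
$\wt\bD=\bD$, and \eqref{eq:moments} applies to $\alpha_z$ and
$\wt\alpha_z$. The series \eqref{eq:tf} for the two systems therefore
agree term by term, and $\theta_{\wt\alpha}=\theta_\alpha=\theta$ near
the origin.
\end{proof}

\begin{rem}
The subspaces $\cD$ and $\cD_*$ constructed above reduce $J$ and do
not depend on $z$, although the definition of a dilation allows them
to. Indeed, $\cD$, $\cD_*$ and $J$ are determined by $N$, $\cX$, $\cU$
and $\cY$ alone. Accordingly, the construction does not attempt to
minimize the negative part of $J$. Systems that admit a dilation with
$J=I$ are characterized in \cite{K2}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ag} J.~Agler, On the representation of certain holomorphic
functions defined on a polydisc, \emph{Oper. Theory Adv. Appl.}
\textbf{48}, Birkh\"auser, Basel, 1990, 47--66.

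\bibitem{ACS} D.~Alpay, F.~Colombo and I.~Sabadini, Realizations of
holomorphic and slice hyperholomorphic functions: the Krein space
case, arXiv:1804.05255.

\bibitem{Ar} D.~Z.~Arov, Scattering theory with dissipation of energy,
\emph{Dokl. Akad. Nauk SSSR} \textbf{216} (1974), 713--716 (Russian).

\bibitem{AI} T.~Ya.~Azizov and I.~S.~Iokhvidov, \emph{Linear Operators
in Spaces with an Indefinite Metric}, Wiley, Chichester, 1989 (Russian
original: Nauka, Moscow, 1986).

\bibitem{BBF} J.~A.~Ball, V.~Bolotnikov and Q.~Fang, Multivariable
backward-shift-invariant subspaces and observability operators,
arXiv:math/0610634.

\bibitem{BK} J.~A.~Ball and D.~S.~Kaliuzhnyi-Verbovetskyi,
Conservative dilations of dissipative multidimensional systems: the
commutative and non-commutative settings, \emph{Multidimens. Syst.
Signal Process.} \textbf{19} (2008), 79--122.

\bibitem{Da} Ch.~Davis, $J$-unitary dilation of a general operator,
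\emph{Acta Sci. Math. (Szeged)} \textbf{31} (1970), 75--86.

\bibitem{DLS} A.~Dijksma, H.~Langer and H.~S.~V.~de~Snoo, Unitary
colligations in Krein spaces and their role in the extension theory of
isometries and symmetric linear relations in Hilbert spaces, in
\emph{Functional Analysis II}, Lecture Notes in Math. \textbf{1242},
Springer, Berlin, 1987.

\bibitem{Ha} P.~R.~Halmos, Normal dilations and extensions of
operators, \emph{Summa Brasil. Math.} \textbf{2} (1950), 125--134.

\bibitem{K1} D.~S.~Kalyuzhniy, Multiparametric dissipative linear
stationary dynamical scattering systems: discrete case,
\emph{J. Operator Theory} \textbf{43} (2000), 427--460.

\bibitem{K2} D.~S.~Kalyuzhniy, Multiparametric dissipative linear
stationary dynamical scattering systems: discrete case, II: existence
of conservative dilations, \emph{Integral Equations Operator Theory}
\textbf{36} (2000), 107--120; arXiv:math/9810119.

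\bibitem{KV} D.~S.~Kalyuzhniy-Verbovetzky, On $J$-conservative
scattering system realization in several variables,
arXiv:math/0102157; journal version doi:10.1007/BF01212704.

\bibitem{Sch} J.~J.~Sch\"affer, On unitary dilations of contractions,
\emph{Proc. Amer. Math. Soc.} \textbf{6} (1955), 322.

\end{thebibliography}

\medskip
\noindent 2020 Mathematics Subject Classification: 47A20, 47A48, 47B50,
93C35.

\end{document}
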